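\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathbf{h}}

\begin{document}

\title{Exact Repair in Distributed Storage without Code Design - A Counting Proof that the Cut-Set Bound is Asymptotically Achievable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that $n$ nodes each hold a fraction $1/k$ of the size of a file of $M$ symbols, and that any $k$ of them determine the file. Let $B$ be the least download that suffices to rebuild an exact copy of any one node from the others. Cadambe, Jafar and Maleki proved that $B/M$ tends to $\frac{n-1}{k(n-k)}$ as $M\to\infty$, so that exact repair is asymptotically as cheap as functional repair. Their proof aligns interference with products of powers of random matrices. Later proofs, of which the simplest known to us is due to Ye and Barg, rely on specially structured codes. We show that no structure is needed. The file is cut into stripes, and each stripe is protected by a scalar maximum distance separable (MDS) code. The parity-check matrices are arbitrary, except that no two stripes use the same one. When there are enough stripes, the pigeonhole principle forces almost all of them into groups that can be repaired optimally by adding their parity checks. The proof uses one addition and one count, namely that a proper subspace of $\F_q^r$ has at most $q^{r-1}$ elements. It treats systematic and parity nodes alike and covers all large file sizes directly.
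\end{abstract}

\section{Introduction}
We study the amount of data that must be moved when one node of a coded storage system is lost. A file of $M$ symbols from a finite field $\F_q$, with $M$ a multiple of $k$, is encoded on $n>k$ nodes. Every node stores $M/k$ symbols, and the contents of any $k$ nodes determine the file. Such an encoding is an $(n,k)$ MDS code, and it is \emph{systematic} if the first $k$ nodes hold the file itself. After a failure, each of the $n-1$ surviving nodes, called \emph{helpers}, sends a function of its own content to a replacement node. The \emph{repair bandwidth} is the total number of symbols sent, in the worst case over the failed node.

In \emph{functional} repair, the replacement may store anything that keeps the code MDS. Dimakis et al.\ \cite{Dimakis} showed that the optimal bandwidth is then the cut-set bound $\frac{M(n-1)}{k(n-k)}$. In \emph{exact} repair, the replacement must store precisely what was lost. The cut-set bound still applies, and the question is how closely it can be approached.

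\subsection{Related Work and Summary of Contributions}
Exact repair at the cut-set bound was first achieved for small $k$ and for low rates \cite{Wu_Dimakis, Shah, Suh_low}. Cadambe, Jafar and Maleki \cite{CJM}, and independently Suh and Ramchandran \cite{Suh_all}, then approached the bound for all $(n,k)$ by adapting the asymptotic interference alignment scheme of \cite{Cadambe_Jafar}. We give a new proof of this result, which is the main theorem of \cite{CJM}.

\begin{theorem}
\label{thm:main}
Fix $n>k\geq 1$. Let $B$ be the least exact-repair bandwidth of an $(n,k)$ MDS code for a file of size $M$. Then
$$\lim_{M\to\infty}\frac{B}{M}=\frac{n-1}{k(n-k)},$$
that is, $B=\frac{M(n-1)}{k(n-k)}+o(M)$. The limit is achieved by linear systematic codes in which all helpers send the same amount.
\end{theorem}

Codes that meet the bound with equality came later, first for the systematic nodes \cite{CHJL, Zigzag} and then for all nodes \cite{WTB, Ye_Barg, Li_Tang_Tian}. Recent constructions such as \cite{Li_Tang_Song} aim at smaller node sizes. The simplest proof of Theorem~\ref{thm:main} that we know of, and the closest to ours, comes from Construction~1 of Ye and Barg \cite{Ye_Barg}. With $r=n-k$, they fix $rn$ distinct field elements and label $r^n$ stripes by $r$-ary strings. Each stripe receives a Vandermonde parity-check matrix whose columns are selected by the digits of its label. To repair node $i$, they add the parity checks of the $r$ stripes whose labels differ only in digit $i$. Repeating the code and treating a remainder separately gives the limit over all $M$.

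We take from \cite{Ye_Barg} the parity-check description and the addition step, equation (\ref{eq:sum}) below. The idea of searching a long list of matrices for ones that fit together comes from the ergodic interference alignment of Nazer, Gastpar, Jafar and Vishwanath \cite{Ergodic}, which is also mentioned in the storage setting in \cite{CHJL}. Our contribution is the observation that the code then needs no design at all. The labels, the table of field elements and the Vandermonde matrices are replaced by the single requirement that different stripes use different matrices. In fact we show that \emph{every} list of $M/k$ distinct MDS parity-check matrices over $\F_q$ gives
\begin{equation}
B\leq \frac{M(n-1)}{k(n-k)}+(n-1)\,q^{(n-k)n-1},
\label{eq:main}
\end{equation}
and that the list can be long enough to make the last term negligible. We have not found this statement in the literature. The simplification has a price: the codes of \cite{Ye_Barg} are much smaller and have no error term. Theorem~\ref{thm:main} requires neither property. We illustrate the addition step in the smallest case before giving the proof.

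\section{The Role of Matching in Exact Regeneration: $n=4$, $k=2$}
Work over $\F_5$, and store two vectors $\mathbf{c},\mathbf{c}'\in\F_5^4$ satisfying
$$\begin{bmatrix}1&0&1&1\\0&1&1&2\end{bmatrix}\mathbf{c}=\mathbf{0},\qquad
\begin{bmatrix}1&0&1&1\\3&1&1&2\end{bmatrix}\mathbf{c}'=\mathbf{0}.$$
Node $j$ holds $c_j$ and $c_j'$. Any two columns of either matrix are independent, so any two nodes determine both vectors. If node $1$ fails, decoding the vectors separately costs four symbols. However, the matrices differ only in their first column. Adding the two equations and writing $s_j=c_j+c_j'$ gives
$$c_1\begin{bmatrix}1\\0\end{bmatrix}+c_1'\begin{bmatrix}1\\3\end{bmatrix}
=-s_2\begin{bmatrix}0\\1\end{bmatrix}-s_3\begin{bmatrix}1\\1\end{bmatrix}-s_4\begin{bmatrix}1\\2\end{bmatrix}.$$
The two columns on the left form a basis, so the three symbols $s_2,s_3,s_4$ determine $c_1$ and $c_1'$. This meets the cut-set bound for node $1$. Other failures require other partners. The point of the next section is that in a long enough list, almost every matrix has suitable partners whichever node fails.

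\subsubsection*{Remark 1}
As in \cite{CJM}, we are free to choose the field according to the file size. The appendix shows that the theorem also holds over any field fixed in advance, for instance when all sizes are counted in bits.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}
The lower bound on $B$ is the cut-set bound, whose short proof is recalled in the appendix. Here we prove the upper bound. Put $r=n-k$ and $L=M/k$.

Call an $r\times n$ matrix $[\h_1~\cdots~\h_n]$ over $\F_q$ an \emph{MDS matrix} if any $r$ of its columns are independent. Take any $L$ distinct MDS matrices, and cut the file into $L$ blocks of $k$ symbols, one for each matrix. Extend each block $(c_1,\ldots,c_k)$ to the unique \emph{stripe} $(c_1,\ldots,c_n)$ with
\begin{equation}
c_1\h_1+\cdots+c_n\h_n=\mathbf{0},
\label{eq:check}
\end{equation}
and store $c_j$ at node $j$. By (\ref{eq:check}), any $k$ symbols of a stripe determine the other $r$. The code is therefore linear, systematic and MDS.

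Let any node $i$ fail. Call a set of $r$ stripes a \emph{match} if
\begin{itemize}
\item their matrices have the same column $\h_j$ for each $j\neq i$, and
\item their $i$th columns $\h_i^{(1)},\ldots,\h_i^{(r)}$ form a basis of $\F_q^r$.
\end{itemize}
Adding (\ref{eq:check}) over the stripes $\mathbf{c}^{(1)},\ldots,\mathbf{c}^{(r)}$ of a match gives
\begin{equation}
\sum_{u=1}^{r}c_i^{(u)}\h_i^{(u)}=-\sum_{j\neq i}\Big(\sum_{u=1}^{r}c_j^{(u)}\Big)\h_j .
\label{eq:sum}
\end{equation}
Helper $j$ sends the single symbol $\sum_u c_j^{(u)}$. The right side of (\ref{eq:sum}) is then known, and the $r$ lost symbols are its coordinates in the basis. It remains to find the matches and to check that enough MDS matrices exist.

\subsection{The solution: Choosing the matches, the matrices and $q$}
Both tasks use the same count.
\begin{quote}
$(\ast)$ \emph{Suppose that, in a set of $r\times n$ matrices, fixing the other $n-1$ columns always confines column $i$ to a proper subspace of $\F_q^r$. Then the set has at most $q^{rn-1}$ members.}
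\end{quote}
Indeed, there are $q^{r(n-1)}$ ways to fix the other columns, and each leaves at most $q^{r-1}$ choices.

\subsubsection*{Choice of matches}
Remove matches from the list of stripes, in any order, until none remains. This depends only on $i$ and the matrices, not on the data. Among leftover matrices that agree outside column $i$, the $i$th columns do not span $\F_q^r$, since otherwise they would contain a basis and give another match. The matrices are distinct, so by $(\ast)$ at most $q^{rn-1}$ stripes are left over. Every helper sends its symbol of each leftover stripe, which repairs those stripes by (\ref{eq:check}). There are at most $L/r$ matches, so
\begin{equation}
\text{each helper sends at most }\ \frac{L}{r}+q^{rn-1}\ \text{ symbols.}
\label{eq:helper}
\end{equation}
This proves (\ref{eq:main}).

\subsubsection*{Supply of matrices}
In a matrix that is not MDS, some column lies in the span of $r-1$ others. There are $C=r\binom{n}{r}$ ways to choose the positions of these columns, and by $(\ast)$ each accounts for at most $q^{rn-1}$ matrices. Hence, when $q\geq 2C$, at least half of the $q^{rn}$ matrices are MDS.

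\subsubsection*{Choice of $q$}
Let $q$ be the least power of two with $q^{rn}\geq 2L$. Then $q\to\infty$ as $M\to\infty$, so $L$ distinct MDS matrices exist for all large $M$. By minimality $q^{rn}<2^{rn+1}L$, and (\ref{eq:helper}) gives
$$\frac{B}{M}\leq\frac{n-1}{k}\left(\frac1r+\frac{2^{rn+1}}{q}\right)\longrightarrow\frac{n-1}{k(n-k)} .$$
Theorem \ref{thm:main} follows.

\section{Conclusion}
Asymptotically optimal exact repair is a property of every sufficiently long list of distinct scalar MDS codes. The code of \cite{CJM} is also such a list, since its coding matrices are diagonal. There the number of stripes is fixed first and the field is then made large, so alignment has to be built from monomials in unrelated coefficients. Here the stripes are about as numerous as the available matrices, so coefficients are forced to coincide and addition alone aligns them. The resulting file sizes are far from practical, and structured constructions remain the way to obtain small codes.

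\appendix
\subsubsection*{The cut-set bound \cite{Dimakis}}
Consider any MDS code, linear or not, in which node $i$ is repaired by downloading $B$ symbols. The $r$ helpers that send the least send at most $rB/(n-1)$ symbols in total. Their messages, together with the full contents of the other $k-1$ helpers, determine all the messages and hence node $i$. They therefore determine $k$ nodes, and so the file. Since there are $q^M$ files,
$$M\leq (k-1)\frac{M}{k}+\frac{rB}{n-1},\qquad\text{that is,}\qquad B\geq\frac{M(n-1)}{k(n-k)}.$$

\subsubsection*{Proof of Remark 1}
Count all sizes in symbols of a fixed field $\F_p$, where $p$ is a prime power. The lower bound is unchanged. Fix $q=p^m\geq 2C$, and apply Section \ref{sec:proof} with $L=\lceil q^{rn}/2\rceil$ stripes over $\F_q$. This gives a code with $\alpha=mL$ symbols of $\F_p$ per node. By (\ref{eq:helper}), each helper sends at most a fraction $1/r+2/q$ of its content.

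For $M/k\geq\alpha$, write $M/k=s\alpha+t$ with $s\geq0$ and $\alpha\leq t<2\alpha$. Use $s$ copies of this code and one further stripe over $\F_{p^t}$, where an MDS matrix exists because $p^t\geq q$. Each helper sends its part of the last stripe in full, so
$$B\leq (n-1)\left[\left(\frac1r+\frac2q\right)\frac{M}{k}+2\alpha\right].$$
Letting $M\to\infty$ and then $q\to\infty$ gives $\limsup_{M\to\infty} B/M\leq\frac{n-1}{k(n-k)}$.

\end{document}
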